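\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\nc}{\mathrm{nc}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\EP}{\mathit{ep}}
\newcommand{\IR}{\mathbb{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A Short Proof of the Repetitive and Explorative Transience Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An irreducible linear max-plus system becomes periodic after finitely many
steps. Charron-Bost, F\"ugger, and Nowak gave two bounds on the number of
steps, called repetitive and explorative. We derive both from two short
arguments on walks: one extends a walk before deleting its cycles, and the
other counts positions in a residue class. The proof also removes one
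parameter from the bounds. This preserves or improves them whenever some edge
between non-critical nodes weighs at least the maximum cycle mean. Without
that condition the bounds as stated in 2012 can fail, and ours supply a
correction that is attained with equality.
\end{abstract}

\section{Introduction}

Event times in synchronizers, production lines, and cyclic schedules often
obey a recurrence
\begin{equation}\label{eq:system}
x(0)=v\enspace,\qquad
x_i(n+1)=\max_{1\le j\le N}\big(A_{i,j}+x_j(n)\big)\enspace,
\end{equation}
which is linear over the max-plus semiring. Cohen et al.~\cite{CDQV83} proved
that, for irreducible~$A$, the sequence $x(n)$ is eventually periodic up to a
linear drift. The index at which periodicity begins is its {\em transient}.

The first general bound on the transient is due to Hartmann and
Arguelles~\cite{HA99}, and is always at least $2N^2$. The main result of
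Charron-Bost, F\"ugger, and Nowak~\cite[Theorems~4 and~5]{CFN12} is a pair of
bounds that can be linear in~$N$. In the notation of
Section~\ref{sec:prelim}, each is the maximum of
\begin{equation}\label{eq:old}
\frac{\lVert v\rVert+(\Delta_\nc-\delta)(N-1)}{\lambda-\lambda_\nc}
\end{equation}
and a term that depends only on~$N$ and the critical subgraph. That term is
$(\hat g-1)+2\hat g(N-1)$ in the {\em repetitive\/} bound, and
$(\hat\gamma-1)+2\hat\gamma(N-1)+\hat\EP$ in the {\em explorative\/} bound.
All references to~\cite{CFN12} are to the 2012 preprint.

In this paper, we give a short proof of both bounds with~\eqref{eq:old}
replaced by
\begin{equation}\label{eq:new}
B_\cc=\frac{\lVert v\rVert+(\lambda-\delta)(N-1)}{\lambda-\lambda_\nc}
\enspace.
\end{equation}
If $\Delta_\nc\ge\lambda$, then $B_\cc$ is at most~\eqref{eq:old}, and the
original theorems follow. If $\Delta_\nc<\lambda$, the original statements are
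false in general: we exhibit systems whose transient equals~$B_\cc$ and
exceeds both stated bounds. The later survey~\cite{NC14} states the theorems
with the range $\lVert A\rVert$ of the finite entries of~$A$ in place of
$\Delta_\nc-\delta$. That form follows from ours in all cases.

Several proofs of bounds of this kind are known. Those of~\cite{HA99}
and~\cite{CFN12} remove families of cycles from a walk, using the lemma that
any $d$ integers have a nonempty subfamily whose sum is divisible by~$d$.
Another approach~\cite{CFN13,NC14} rests on Nachtigall's convolutions of
eventually periodic sequences~\cite{Nac97}. Merlet, Nowak, and
Sergeev~\cite{MNS14} unify the earlier bounds through weak CSR expansions and
cycle removal thresholds. They obtain sharper weight-independent terms, which
we do not try to match. The proof below needs no zero-sum lemma, convolution,
or matrix expansion, and it does not assume eventual periodicity.

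Our overall plan is the established one: reach a critical node, shorten the
walk, and pump it back to the required length. It goes back to~\cite{HA99},
and the two ways of pumping are those of~\cite{CFN12}. The simplification lies
in the first two steps. In the first, we extend the walk to a critical node
{\em before\/} deleting cycles. A single estimate then replaces the comparison
of two branching paths and the case distinction of~\cite{CFN12}, and
$\Delta_\nc$ never appears. In the second, we delete only one closed subwalk
at a time, so that the length bound becomes a direct count. Recording
positions modulo~$d$ is a standard device, akin to Nachtigall's passage to the
$d$th matrix power. Node occurrences are also counted
in~\cite[Section~9]{MNS14}, there together with the zero-sum lemma.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:outline} outlines
the proof. Sections~\ref{sec:critical} and~\ref{sec:reduction} contain the two
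main steps. Section~\ref{sec:bounds} deduces the bounds and compares them with
the original statements, and Section~\ref{sec:applications} revisits some
applications.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

Graphs are finite and directed, and may have self-loops. A {\em walk\/} $W$ of
length $\ell(W)=m\ge0$ is a sequence of nodes $(u_0,\dots,u_m)$ in which each
$(u_{t-1},u_t)$ is an edge. It is {\em closed\/} if $u_0=u_m$, and a
{\em path\/} if no node repeats. A {\em cycle\/} is a closed walk of positive
length with no repetition other than $u_0=u_m$.

If $u_s=u_t$ with $s<t$, then {\em deleting\/} the closed subwalk from
position~$s$ to position~$t$ leaves the walk
$(u_0,\dots,u_s,u_{t+1},\dots,u_m)$, which has the same start and end nodes.
Repeated deletion of cycles turns any walk into a path. In particular, every
closed walk decomposes into cycles.

Let $H$ be a strongly connected graph with at least one edge. Its
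{\em girth\/} $g(H)$ is the minimum of its cycle lengths, and its
{\em cyclicity\/} $\gamma(H)$ is their greatest common divisor. Its
{\em exploration penalty\/} $\EP(H)$ is the least $e\ge0$ such that, for each
multiple $L\ge e$ of $\gamma(H)$, every node of~$H$ starts a closed walk of
length~$L$ in~$H$. It is classical that $\EP(H)$ is finite; we need no
estimate of it.

\subsection{Linear max-plus systems}

Let $A$ be an $N\times N$ matrix over $\IR\cup\{-\infty\}$ and let
$v\in\IR^N$. We write $\langle A,v\rangle$ for the system~\eqref{eq:system}.
The graph~$G$ on $\{1,\dots,N\}$ has an edge $(i,j)$ of weight $A_{i,j}$
whenever this entry is finite. Throughout, $A$ is {\em irreducible}, that is,
$G$ is strongly connected and has an edge. We write $\delta$ for the least
edge weight and set $\lVert v\rVert=\max_i v_i-\min_i v_i$.

Let $A(W)$ be the total weight of the edges of a walk~$W$, and let
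$A_v(W)=A(W)+v_j$, where $j$ is the end node of~$W$. By induction on~$n$,
\[
x_i(n)=\max\{A_v(W)\mid W\text{ starts at }i\text{ and }\ell(W)=n\}\enspace.
\]
A walk that attains this maximum is {\em optimal}.

\subsection{The critical subgraph}

Let $\lambda$ be the largest mean weight $A(C)/\ell(C)$ of a cycle~$C$. The
cycles of mean~$\lambda$, and their nodes and edges, are {\em critical}. They
form the {\em critical subgraph\/} $G_\cc$, whose strongly connected components
are the {\em critical components}. The largest girth, cyclicity, and
exploration penalty of a critical component are denoted by $\hat g$,
$\hat\gamma$, and $\hat\EP$.

Let $\lambda_\nc$ be the largest mean of a cycle with no critical node, so
that $\delta\le\lambda_\nc<\lambda$. If there is no such cycle, we set
$\lambda_\nc=-\infty$ and read \eqref{eq:old} and~\eqref{eq:new} as~$0$.
The parameter $\Delta_\nc$, needed only for comparison with~\cite{CFN12}, is
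the largest weight of an edge between non-critical nodes.

The following fact is standard; see, e.g., \cite[Lemma~2.6]{HOW06}.

\begin{lemma}\label{lem:closed}
If $\lambda=0$, then closed walks have weight at most~$0$, and closed walks
in~$G_\cc$ have weight~$0$.
\end{lemma}
\begin{proof}
The first claim follows by decomposing into cycles. Let $C$ be a closed walk
in~$G_\cc$. For each edge $(i,j)$ of~$C$, the rest of a critical cycle through
that edge leads from~$j$ to~$i$ and has weight $-A_{i,j}$. Taken in reverse
order, these walks form a closed walk of weight $-A(C)$. Hence both $A(C)$ and
$-A(C)$ are at most~$0$.
\end{proof}

\subsection{Eventually periodic sequences}

A positive integer~$\sigma$ is a {\em period\/} of the system if, for
some~$T\ge0$, we have $x_i(n+\sigma)=x_i(n)+\sigma\lambda$ for all~$i$ and all
$n\ge T$. The least such~$T$ is the {\em transient}. The next lemma shows that
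it does not depend on the period, and that one repetition suffices to bound
it.

\begin{lemma}\label{lem:period}
If $\lambda=0$ and $x(T+\pi)=x(T)$ for some integer $\pi\ge1$, then $\pi$ is a
period, and the transient with respect to any period is at most~$T$.
\end{lemma}
\begin{proof}
By~\eqref{eq:system}, $x(n+\pi)=x(n)$ for all $n\ge T$. If $\sigma$ is a period
and $n\ge T$, then for large~$a$ we get
$x(n+\sigma)=x(n+a\pi+\sigma)=x(n+a\pi)=x(n)$.
\end{proof}

We call a real number~$B$ a {\em transience bound\/} if periodicity holds at
all integers $n\ge B$, that is, if the transient is at most $\lceil B\rceil$.
The same rounding is implicit in~\cite{CFN12}.

\section{Strategy Outline}\label{sec:outline}

Subtracting $\lambda$ from all edge weights subtracts $n\lambda$ from each
entry of~$x(n)$. It changes neither the transient, nor~$G_\cc$, nor~$B_\cc$.
We therefore assume $\lambda=0$ in all proofs. By Lemma~\ref{lem:period}, it
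is enough to show that $x(n+N!)=x(n)$ when $n$ is at least the claimed bound.
We turn an optimal walk of either of these two lengths into an equally good
walk of the other length, in three steps.
\begin{enumerate}
\item {\em Critical bound.} The optimal walk can be chosen to contain a
critical node.
\item {\em Walk reduction.} It can be shortened without losing weight, while
keeping a prescribed node and its length modulo a prescribed integer~$d$.
\item {\em Pumping.} A closed walk in~$G_\cc$ supplies the missing length at
no cost.
\end{enumerate}

\section{Critical Bound}\label{sec:critical}

A long walk that avoids~$G_\cc$ loses weight on its cycles. We show that
deleting them gains enough to pay for the trip to~$G_\cc$.

\begin{proposition}[Critical Bound]\label{prop:critical}
Let $\lambda=0$ and $n\ge\max\{N-1,B_\cc\}$. For every node~$i$, some optimal
walk of length~$n$ from~$i$ contains a critical node.
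\end{proposition}
\begin{proof}
Let $W$ be an optimal walk of length~$n$ from~$i$, and suppose that it has no
critical node. Let $r\le N-1$ be the number of non-critical nodes of~$G$.
Since $n\ge r$, the walk~$W$ contains a cycle, so $\delta\le\lambda_\nc<0$.

Extend $W$ by a shortest path from its end node to the set of critical nodes.
This path has $p\le r$ edges and ends at a critical node~$k$. Now delete cycles
from the extended walk until a path~$P$ remains. Only the last node of the
extended walk is critical. Hence $\ell(P)\le r$, and the deleted cycles have
mean at most~$\lambda_\nc$ and total length at least $n+p-r$. Therefore
\[
A(P)\ \ge\ A(W)+\delta p-\lambda_\nc(n+p-r)\ \ge\ A(W)-\lambda_\nc n+\delta r
\enspace,
\]
where the second inequality is $(\lambda_\nc-\delta)(r-p)\ge0$.

Continue $P$ around a critical cycle through~$k$ until the length is~$n$, and
call the result~$W'$. Complete turns weigh~$0$. The cycle has at most $N-r$
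edges, so an unfinished turn weighs at least $\delta(N-r-1)$. Using
$n\ge B_\cc$, we obtain
\[
A(W')\ \ge\ A(W)-\lambda_\nc n+\delta(N-1)\ \ge\ A(W)+\lVert v\rVert\enspace.
\]
Thus $A_v(W')\ge A_v(W)$, and $W'$ is an optimal walk that contains~$k$.
\end{proof}

\section{Walk Reduction}\label{sec:reduction}

The length bound below is that of~\cite[Theorem~2]{CFN12}. We obtain it by
counting how often a node can occur in one residue class of positions.

\begin{proposition}[Walk Reduction]\label{prop:reduction}
Let $\lambda=0$, let $d$ be a positive integer, and let $W$ be a walk that
contains a node~$k$. There is a walk~$\hat W$ that contains~$k$, has the same
start and end nodes as~$W$, and satisfies
\[
A(\hat W)\ge A(W)\enspace,\qquad
\ell(\hat W)\equiv\ell(W)\pmod d\enspace,\qquad
\ell(\hat W)\le(d-1)+2d(N-1)\enspace.
\]
\end{proposition}
\begin{proof}
Let $\hat W=(u_0,\dots,u_m)$ be a shortest walk with all these properties
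except possibly the last; $W$ itself is a candidate. Fix a position~$\tau$
with $u_\tau=k$.

Suppose that $u_s=u_t$, where $s<t$ and $s\equiv t\pmod d$. Deleting the
closed subwalk from $s$ to~$t$ preserves the end points and the length
modulo~$d$, and by Lemma~\ref{lem:closed} it does not lower the weight. By
minimality, the shorter walk cannot contain~$k$. Hence $s<\tau<t$ and
$u_s\ne k$.

So, within each residue class of positions, $k$ occurs at most once, and every
other node occurs at most once on each side of~$\tau$. This gives
$m+1\le d\big(1+2(N-1)\big)$.
\end{proof}

\section{Repetitive and Explorative Transience Bounds}\label{sec:bounds}

One pumping argument covers both bounds.

\begin{proposition}[Pumping]\label{prop:pumping}
Let $n\ge B_\cc$ be an integer. Suppose that each critical component~$H$ has a
node~$k$ and integers $1\le d\le N$ and $e\ge0$ such that
\begin{enumerate}
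\item[(a)] for each multiple $L\ge e$ of~$d$, there is a closed walk of
length~$L$ in~$H$ starting at~$k$, and
\item[(b)] $n\ge(d-1)+2d(N-1)+e$.
\end{enumerate}
Then the transient of $\langle A,v\rangle$ is at most~$n$.
\end{proposition}
\begin{proof}
Assume $\lambda=0$. Fix a node~$i$ and $m,m'\in\{n,n+N!\}$. By
Lemma~\ref{lem:period}, it suffices to prove $x_i(m')\ge x_i(m)$.

Condition~(b) gives $m\ge N-1$. By Proposition~\ref{prop:critical}, some
optimal walk~$W$ of length~$m$ from~$i$ meets a critical component~$H$, say at
node~$h$. Let $k,d,e$ be as given for~$H$. Insert into~$W$, at~$h$, $d$ copies
of a closed walk in~$H$ that passes through~$k$. This changes neither the
weight, by Lemma~\ref{lem:closed}, nor the length modulo~$d$.
Proposition~\ref{prop:reduction} turns the result into a walk~$\hat W$
from~$i$ through~$k$ with $A_v(\hat W)\ge x_i(m)$.

The number $L=m'-\ell(\hat W)$ is a multiple of~$d$, because $d$ divides~$N!$,
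and $L\ge e$ by~(b). By~(a), we can insert into~$\hat W$, at~$k$, a closed walk
in~$H$ of length~$L$. The resulting walk starts at~$i$, has length~$m'$, and
has the same $A_v$-weight as~$\hat W$. Hence $x_i(m')\ge x_i(m)$.
\end{proof}

Let $k$ lie on a shortest cycle of~$H$. Condition~(a) holds for
$(d,e)=(g(H),0)$, by repeating that cycle. It also holds for
$(d,e)=(\gamma(H),\EP(H))$, by the definition of the exploration penalty.
These two choices prove the following theorems.

\begin{theorem}[Repetitive Bound]\label{thm:repetitive}
For irreducible~$A$ and $v\in\IR^N$, the system $\langle A,v\rangle$ has the
transience bound
\[
\max\left\{\frac{\lVert v\rVert+(\lambda-\delta)(N-1)}{\lambda-\lambda_\nc}
\ ,\ (\hat g-1)+2\hat g\,(N-1)\right\}\enspace.
\]
\end{theorem}

\begin{theorem}[Explorative Bound]\label{thm:explorative}
For irreducible~$A$ and $v\in\IR^N$, the system $\langle A,v\rangle$ has the
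transience bound
\[
\max\left\{\frac{\lVert v\rVert+(\lambda-\delta)(N-1)}{\lambda-\lambda_\nc}
\ ,\ (\hat\gamma-1)+2\hat\gamma\,(N-1)+\hat\EP\right\}\enspace.
\]
\end{theorem}

These theorems contain Theorems~4 and~5 of~\cite{CFN12} whenever
$\lambda_\nc=-\infty$ or $\Delta_\nc\ge\lambda$. In the remaining range,
$-\infty<\lambda_\nc\le\Delta_\nc<\lambda$, they show that the original
statements hold once $\Delta_\nc$ is replaced by~$\lambda$. The following
example shows that this change is needed.

Let $N\ge3$, $D\ge3$, $-1\le\varepsilon\le0$, and $v=0$. Take the cycle
$1\to2\to\dots\to N\to1$ with all weights equal to~$-D$. Add a self-loop of
weight~$-1$ at node~$1$, a self-loop of weight~$0$ at node~$N$, and an edge
$(2,1)$ of weight~$\varepsilon$. Only node~$N$ is critical, and
\[
\lambda=0,\quad \lambda_\nc=-1,\quad \delta=-D,\quad \Delta_\nc=\varepsilon,
\quad \hat g=\hat\gamma=1,\quad \hat\EP=0\enspace.
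\]
A walk of length~$n$ from node~$1$ that avoids~$N$ weighs at most~$-n$.
Indeed, each use of $(2,1)$ directly follows a use of $(1,2)$, this pair weighs
at most~$-2$, and every other edge of the walk weighs at most~$-1$. Staying at
node~$1$ attains~$-n$. A walk from node~$1$ that visits~$N$ weighs at most
$-D(N-1)$, and this value is attained for all $n\ge N-1$. Hence
\[
x_1(n)=\max\{-n,\ -D(N-1)\}\enspace.
\]
Both of our bounds equal $B_\cc=D(N-1)$, so the transient is exactly
$\lceil B_\cc\rceil$. Both bounds of~\cite{CFN12} equal
$(D+\varepsilon)(N-1)$, which is too small, even after rounding up, as soon as
$\varepsilon(N-1)\le-1$. For instance, with $N=D=3$ and $\varepsilon=-1$, the
transient is~$6$ and the stated bounds are~$4$.

By scaling and shifting the weights, we obtain such a counterexample for every
triple of reals $\lambda_\nc\le\Delta_\nc<\lambda$. The step that fails is in
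the proof of~\cite[Proposition~5]{CFN12}. After normalizing to $\lambda=0$, it
bounds $\Delta_\nc$ times a path length by $\Delta_\nc(N-1)$, which requires
$\Delta_\nc\ge0$. The case $\varepsilon=0$ with $D(N-1)$ not an integer shows
that the rounding cannot be omitted from either version.

\section{Applications}\label{sec:applications}

Since $\lambda-\delta\le\lVert A\rVert$, the correction does not affect the
order of growth found in~\cite{CFN12} for integer matrices. If $\lambda_\nc$
is finite, then $\lambda$ and $\lambda_\nc$ are the means of two node-disjoint
cycles, so they differ by at least $4/N^2$. For fixed~$v$, we thus have
$B_\cc=O(\lVert A\rVert\cdot N^3)$.

The two numerical examples of~\cite[Section~9]{CFN12} improve. In the cyclic
scheduling example, the parameters given there are $N=7$, $\lVert v\rVert=11$,
$\lambda=13/2$, $\lambda_\nc=6$, $\delta=1$, and $\hat g=2$.
Theorem~\ref{thm:repetitive} yields~$88$ in place of~$106$. For the
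synchronizer on the graph $H_{3,2}$, they are $N=12$, $\lVert v\rVert=0$,
$\lambda=19/3$, $\lambda_\nc=25/4$, $\delta=2$, and $\hat g=3$. The theorem
yields~$572$ in place of~$792$.

\begin{thebibliography}{9}

\bibitem{CFN12}
B.~Charron-Bost, M.~F\"ugger, and T.~Nowak.
New transience bounds for long walks.
arXiv:1209.3342, 2012.
Journal version: New transience bounds for max-plus linear systems,
{\em Discrete Applied Mathematics} 219:83--99, 2017.

\bibitem{CFN13}
B.~Charron-Bost, M.~F\"ugger, and T.~Nowak.
Transience bounds for distributed algorithms.
In {\em Proc.\ FORMATS 2013}. Springer, 2013.

\bibitem{CDQV83}
G.~Cohen, D.~Dubois, J.-P.~Quadrat, and M.~Viot.
Analyse du comportement p\'eriodique de syst\`emes de production par la
th\'eorie des dio\"{\i}des.
INRIA Research Report 191, 1983.

\bibitem{HA99}
M.~Hartmann and C.~Arguelles.
Transience bounds for long walks.
{\em Mathematics of Operations Research} 24(2):414--439, 1999.

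\bibitem{HOW06}
B.~Heidergott, G.~J.~Olsder, and J.~van der Woude.
{\em Max Plus at Work}. Princeton University Press, 2006.

\bibitem{MNS14}
G.~Merlet, T.~Nowak, and S.~Sergeev.
Weak CSR expansions and transience bounds in max-plus algebra.
{\em Linear Algebra and its Applications} 461:163--199, 2014.
arXiv:1310.2475.

\bibitem{Nac97}
K.~Nachtigall.
Powers of matrices over an extremal algebra with applications to periodic
graphs.
{\em Mathematical Methods of Operations Research} 46:87--102, 1997.

\bibitem{NC14}
T.~Nowak and B.~Charron-Bost.
An overview of transience bounds in max-plus algebra.
arXiv:1405.3458, 2014.

\end{thebibliography}

\end{document}
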